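# Casimir-Polder interaction between an atom and a real wall with guaranteed precision at all separations and temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic expressions are derived for the Lifshitz free energy and force between a ground-state atom and a plane wall. Their relative errors are bounded uniformly in the separation, the temperature, the atomic polarizability and the wall permittivity. For an arbitrary local nonmagnetic wall, each Matsubara term is enclosed between explicit combinations of exponential integrals. Three such integrals give a precision of 0.27%, four give 0.0034%, and the error then falls geometrically. For plasma, Drude and Drude-Lorentz walls the frequency summation is also carried out. To any prescribed precision, the result is a finite combination of Lerch transcendents whose length is bounded independently of separation and temperature. We also prove that the zero-temperature potential has a local exponent between 3 and 4, and that the frequency dependence of the polarizability can only reduce the relative correction due to finite conductivity. Finally, the Drude and plasma results are shown never to differ by more than the ratio of the relaxation and plasma frequencies.

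## I. Introduction

An atom close to a wall is attracted by the potential $-C_3/a^3$ [1], which retardation turns into $-C_4/a^4$ at larger separations $a$ [2]. The Lifshitz theory [3] covers both regimes and the thermal one beyond them. Current work on atomic spectroscopy near surfaces [4] and on quantum reflection [5] needs the potential between these limits, where no single power law applies.

Babb, Klimchitskaya and Mostepanenko [6] obtained analytic expressions for a metal described by the plasma model, at separations exceeding the plasma wavelength $\lambda_p$. One pair of their formulas neglects the temperature and holds at short separations. The other pair expands the polarizability in frequency and holds at large separations. Both are of second order in the ratio of the penetration depth to $a$, so neither can be continued to $a\ll\lambda_p$. A precision of 1% was established by comparison with numerical results for three atoms near gold at 300 K.

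Low-temperature expansions in the same model were added in Ref. [7], where the customary interpolation between the two power laws was found to be in error by 10% or more. Asymptotic results are also known for a nondispersive dielectric [8]. Calculations for real materials across the transition region have relied on numerical integration [9–12]. An approximate formula spanning the transition exists for two plates [13]. Rigorous shape-independent limits on the force were found in Ref. [14], but they are not approximations that can be refined. To our knowledge, no analytic representation of the atom-wall interaction has been proved accurate for all separations, temperatures and materials.

In this paper we obtain two such representations. The first holds for any permittivity and gives nested upper and lower bounds. It consists of a single Matsubara series of incomplete gamma functions, as do the large-separation formulas of Ref. [6]. The second holds for Drude-Lorentz walls and contains no infinite sum or integral apart from classical special functions. Both can be made arbitrarily precise.

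The approximation tools are old. We use continued-fraction and Newman-type [15] approximants of a square root. Such approximants are familiar from absorbing and impedance boundary conditions [16], and Padé methods have been applied to the Green functions of layered media [17]. We also use the exponential convergence of the trapezoidal rule [18]. What is new is the resulting atom-wall formulas and the uniform control of their relative error.

Section II puts the Lifshitz formula into a form suited to estimates. The two representations are derived in Sec. III. In Sec. IV three properties previously seen in computations are proved in general. Section V discusses the results and their limits.

## II. Lifshitz formula and the reflection factor of the wall

We consider an isotropic atom and a local nonmagnetic semispace in equilibrium at temperature $T$. For $\xi>0$ the polarizability and the permittivity satisfy $\alpha(i\xi)>0$ and $\varepsilon(i\xi)>1$. By the Kramers-Kronig relations, neither increases with $\xi$.

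As in Ref. [6], let $\omega_c=c/(2a)$, $\tau=4\pi ak_BT/(\hbar c)$ and $\zeta_l=l\tau$. The free energy and force are

$$
\mathcal F=-\frac{3\hbar c\,\alpha(0)}{8\pi a^4}\,\eta,\qquad
F=-\frac{3\hbar c\,\alpha(0)}{2\pi a^5}\,\kappa,\qquad
\eta=\frac{S[W_0]}{12},\quad \kappa=\frac{S[W_1]}{48},
\tag{1}
$$

where

$$
S[W]=\tau\sum_{l=0}^{\infty}{}'\,\frac{\alpha(i\zeta_l\omega_c)}{\alpha(0)}\,
W\big(\zeta_l,\varepsilon(i\zeta_l\omega_c)\big).
\tag{2}
$$

The prime halves the term $l=0$. At $T=0$ one replaces $\tau\sum'$ by $\int_0^\infty d\zeta$. The wall enters through

$$
W_k(\zeta,\varepsilon)=\zeta^{3+k}\int_1^\infty dp\,p^ke^{-\zeta p}H,\qquad
H=(2p^2-1)r_\parallel+r_\perp ,
\tag{3}
$$

$$
r_\parallel=\frac{\varepsilon p-s}{\varepsilon p+s},\qquad
r_\perp=\frac{s-p}{s+p},\qquad s=\sqrt{p^2+\varepsilon-1}.
\tag{4}
$$

These are Eqs. (12) and (17) of Ref. [6] with $y=\zeta p$. We use the abbreviations

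$$
\chi=\varepsilon-1,\quad n=\sqrt\varepsilon,\quad
\rho=\frac{\varepsilon-1}{\varepsilon+1},\quad r_0=\frac{n-1}{n+1},\quad
t=\frac1p,\quad m=\frac sp=\sqrt{1+\chi t^2}.
$$

At zero frequency $W_0=4\rho$ and $W_1=12\rho$, with $\rho=1$ for a conductor. This term is kept exactly in everything that follows.

Define the reflection factor

$$
R=\frac{H}{2p^2}=\Big(1-\frac{t^2}{2}\Big)r_\parallel+\frac{t^2}{2}\,r_\perp ,
\tag{5}
$$

which equals unity for an ideal metal. From Eq. (4),

$$
\rho-r_\parallel=\frac{(1+\rho)\chi t^2}{(\varepsilon+m)(m+1)},\qquad
r_\parallel-r_\perp=\frac{2\chi(1-t^2)}{(\varepsilon+m)(m+1)}\ge0 .
$$

Since $(\varepsilon+m)(m+1)=(\varepsilon+1)(m+1+\rho t^2)$, it follows that

$$
R=\rho\,(1-t^2\phi),\qquad \phi=\frac{2+\rho-t^2}{m+1+\rho t^2}.
\tag{6}
$$

Eliminating $t^2=(m^2-1)/\chi$ instead gives

$$
R=\frac{(\varepsilon-m)^2+m(m-1)^2}{\chi(\varepsilon+m)}
=r_0+\frac{(n-m)^2(m+2n-1)}{(n^2-1)(n^2+m)} .
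\tag{7}
$$

As $t$ runs from 0 to 1, $m$ increases from 1 to $n$. The logarithmic derivative of the last term of Eq. (7) with respect to $m$ is

$$
-\frac{2}{n-m}+\frac1{m+2n-1}-\frac1{n^2+m}<0 .
$$

Thus $R$ decreases with $t$, and

$$
\rho/2\le r_0\le R\le\rho .
\tag{8}
$$

Both reflection coefficients increase with $\varepsilon$, and hence so does $R$.

All weights in Eqs. (2) and (3) are positive. A bound on the relative error of $H$ or $W_k$ that holds for all values of the arguments therefore holds for the free energy and force as well. It does so for every atom, every $a>0$ and every $T\ge0$.

## III. Uniform analytic representations

### A. Two-sided bounds for an arbitrary permittivity

Rationalizing the denominators in Eq. (4), we have

$$
r_\perp=\frac{2p^2+\chi-2ps}{\chi},\qquad
r_\parallel=\frac{(\varepsilon^2+1)p^2+\chi-2\varepsilon ps}{\chi[(\varepsilon+1)p^2-1]} .
\tag{9}
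$$

Hence $H=U(p)-V(p)s$, where $U$ is rational and

$$
V(p)=\frac{2p}{\chi}\left[2+\rho-\frac{\rho\,\varepsilon}{(\varepsilon+1)p^2-1}\right].
\tag{10}
$$

For $p\ge1$ the bracket lies between $2$ and $2+\rho$. Only the root $s$ has to be approximated.

Put $x=p-1$ and $s_0=n+x$, so that $s_0^2-s^2=2(n-1)x$. For integers $N\ge3$ define

$$
q=\frac{s_0-s}{s_0+s},\qquad
s_N=s\,\frac{1-(-q)^N}{1+(-q)^N},\qquad H_N=U-Vs_N .
\tag{11}
$$

Here $0\le q<1$, and

$$
H_N-H=2Vs\,\frac{(-q)^N}{1+(-q)^N}.
\tag{12}
$$

The odd approximants therefore increase to $H$, and the even ones decrease to it.

We first estimate the error. Using $H\ge2p^2r_0$ and $\chi r_0=(n-1)^2$, we find

$$
\left|\frac{H_N}{H}-1\right|\le\frac{2(2+\rho)\,m}{(n-1)^2}\,\frac{q^N}{1-q^N}.
\tag{13}
$$

Three elementary inequalities control the right-hand side. Since $(s_0+s)^2\ge4s_0s$,

$$
mq=\frac sp\,\frac{2(n-1)x}{(s_0+s)^2}
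\le\frac{(n-1)x}{2(1+x)(n+x)}\le\frac{n-1}{2(1+\sqrt n)^2}.
\tag{14}
$$

Since $\rho=\tanh(\ln n)\le\ln n$,

$$
2(2+\rho)\le4+2\ln n\le(1+\sqrt n)^2 .
\tag{15}
$$

Finally, $s^2/s_0^2$ takes its minimum $(n+1)/(2n)$ at $x=n$. Write $\nu=n-1$ and note that $\sqrt{2n(n+1)}\ge2+\sqrt2\,\nu$. Then

$$
q\le\frac{n-1}{(\sqrt{2n}+\sqrt{n+1})^2}\le\frac{\theta\nu}{\nu+8\theta},
\qquad \theta=3-2\sqrt2\approx0.1716 .
\tag{16}
$$

The parameter $q$ is thus smaller than $\theta$ for every material, frequency and wave vector. It takes the place of the relative penetration depth, which is unbounded at short separations.

Equations (13)–(16) give

$$
\left|\frac{H_N}{H}-1\right|\le\frac{\theta^{N-1}}{2(1-\theta^N)}\,
\frac{\nu^{N-2}}{(\nu+8\theta)^{N-1}} .
$$

The maximum over $\nu$ occurs at $\nu=8\theta(N-2)$ and equals

$$
\delta_N=\frac{(N-2)^{N-2}}{(N-1)^{N-1}}\,\frac{\theta^{N-2}}{16\,(1-\theta^N)} .
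\tag{17}
$$

Next we integrate $H_N$. Average the Poisson series

$$
\frac{s_0s}{s_0^2\cos^2\psi+s^2\sin^2\psi}=\sum_{\ell=-\infty}^{\infty}(-q)^{|\ell|}e^{2i\ell\psi}
$$

over $\psi_j=(2j-1)\pi/(2N)$, $j=1,\dots,N$. Only $\ell=NL$ survives, with the factor $(-1)^L$. Summing over $L$ yields

$$
s_N=\frac1N\sum_{j=1}^{N}\frac{(n+x)(x^2+2x+n^2)}{x^2+2X_jx+n^2},\qquad
X_j=n\cos^2\psi_j+\sin^2\psi_j .
\tag{18}
$$

Terms $j$ and $N+1-j$ coincide. For odd $N$ the middle term is the polynomial $n+x$. The poles of $s_N$ are therefore at $x=-x_j$ and $x=-x_j^*$, where

$$
x_j=X_j+i\sqrt{n^2-X_j^2},\qquad j=1,\dots,\lfloor N/2\rfloor .
\tag{19}
$$

At $x=-x_j$ we have $s^2=2(n-1)x_j\cos^2\psi_j$. Also $(n-x_j)/(x_j^*-x_j)=x_j/(n+x_j)$, because $x_jx_j^*=n^2$. The residue of $H_N$ at this pole is consequently

$$
A_j=-\frac{4(n-1)\,x_j^2\cos^2\psi_j}{N(n+x_j)}\,V(1-x_j).
\tag{20}
$$

Equation (9) supplies two more poles, at $p=\pm p_0$ with $p_0=(\varepsilon+1)^{-1/2}$. There $2p^2-1=-\rho$, and the numerator of $r_\parallel$ with $s$ replaced by $s_N$ is $2\varepsilon p(\varepsilon p-s_N)$. These poles lie at $x=-x_\pm$ and have the residues $A_\pm$, where

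$$
x_\pm=1\mp p_0,\qquad
A_\pm=\varepsilon p_0^4\left[s_N\big|_{x=-x_\pm}\mp\varepsilon p_0\right].
\tag{21}
$$

All the poles are distinct and simple.

As $p\to\infty$, Eq. (6) gives $H=\rho(2p^2-2-\rho)+O(p^{-2})$, while Eq. (12) gives $H_N-H=O(p^{2-N})$. For $N\ge3$ it follows that

$$
H_N=\rho(2p^2-2-\rho)+\sum_\mu\frac{A_\mu}{x+x_\mu}.
\tag{22}
$$

The sum runs over the two real poles and all the complex poles, with conjugate residues at conjugate poles.

Let $\mathcal E(z)=e^z\Gamma(0,z)$, where $\Gamma(0,z)$ is the exponential integral on its principal branch. Substituting Eq. (22) into Eq. (3), we obtain

$$
W_0^{(N)}=e^{-\zeta}\Big\{\rho\,(4+4\zeta-\rho\zeta^2)+\zeta^3\sum_\mu A_\mu\,\mathcal E(\zeta x_\mu)\Big\},
\tag{23}
$$

$$
W_1^{(N)}=e^{-\zeta}\Big\{\rho\,[12+12\zeta+(4-\rho)\zeta^2-\rho\zeta^3]
+\zeta^3\sum_\mu A_\mu\,[1+\zeta(1-x_\mu)\mathcal E(\zeta x_\mu)]\Big\}.
\tag{24}
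$$

We have proved the first main result. *Let $\eta^{(N)}=S[W_0^{(N)}]/12$ and $\kappa^{(N)}=S[W_1^{(N)}]/48$. For every atom and wall of Sec. II, all $a>0$ and all $T\ge0$,*

$$
\eta^{(3)}\le\eta^{(5)}\le\dots\le\eta\le\dots\le\eta^{(6)}\le\eta^{(4)},\qquad
\left|\frac{\eta^{(N)}}{\eta}-1\right|\le\delta_N ,
\tag{25}
$$

*and the same inequalities hold for $\kappa$.*

Each further derivative with respect to $a$ only inserts a factor of definite sign into Eq. (3). The force gradient and all higher derivatives obtained from Eq. (23) therefore obey the same bounds. Table I lists the first orders.

**Table I.** The error bound (17), rounded upward. A conjugate pair of poles requires one evaluation of $\mathcal E$.

| $N$ | Evaluations of $\mathcal E$ per frequency | Bound on the magnitude | $\delta_N$ |
|---|---|---|---|
| 3 | 3 | lower | $2.7\times10^{-3}$ |
| 4 | 4 | upper | $2.8\times10^{-4}$ |
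| 5 | 4 | lower | $3.4\times10^{-5}$ |
| 6 | 5 | upper | $4.5\times10^{-6}$ |
| 7 | 5 | lower | $6.3\times10^{-7}$ |

### B. Summation over frequencies for a Drude-Lorentz wall

Now let the response functions be the finite sums

$$
\chi(i\xi)=\sum_i\frac{\Omega_i^2}{\omega_i^2+\gamma_i\xi+\xi^2},\qquad
\frac{\alpha(i\xi)}{\alpha(0)}=\sum_i\frac{c_i}{1+\xi^2/\omega_{0i}^2},
\tag{26}
$$

with $\gamma_i\ge0$ and $c_i>0$. A term with $\omega_i=0$ describes conduction electrons, so the Drude and plasma models are included. An infinite atomic spectrum is covered by superposition, since Eq. (2) is linear in $\alpha$. We approximate $e^{\zeta}W_k$ by a rational function of $\zeta$, for which Eq. (2) can be summed exactly.

Put $y=\zeta p=\zeta+u$ and $\phi_\infty=1+\rho/2$. Introduce the polynomials $P_k=\int_0^\infty e^{-u}(\zeta+u)^kdu$. For $k=0,1$, Eqs. (3) and (6) give

$$
W_k=2\rho e^{-\zeta}\big[P_{k+2}-\phi_\infty\zeta^2P_k+\zeta^2I_k\big],\qquad
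I_k=\int_0^\infty du\,e^{-u}y^k(\phi_\infty-\phi).
\tag{27}
$$

By Eq. (8),

$$
W_k\ge2r_0e^{-\zeta}P_{k+2}.
\tag{28}
$$

We need a positive representation of the integrand. With $r=r_\perp$, substitution of $m=(1+r)/(1-r)$ and $\rho t^2=2r(1-\rho)/(1-r)^2$ into Eq. (6) gives

$$
\phi_\infty-\phi=\frac{2+\rho}{2\rho}\,r+\frac{1-\rho^2}{2}\,\frac{r}{1-\rho r}.
\tag{29}
$$

For $0\le g<1$ one has

$$
\frac{r}{1-gr}=\frac1\pi\int_0^\pi\frac{\sin^2\varphi\,d\varphi}{1-2g\cos\varphi+g^2}\;
\frac{\chi}{2p^2+\chi(1-\cos\varphi)} .
\tag{30}
$$

Indeed, $r+1/r=2+4p^2/\chi$, so the last fraction equals $2r/(1-2r\cos\varphi+r^2)$. Equation (30) then follows by applying $\sin\varphi/(1-2g\cos\varphi+g^2)=\sum_{\ell\ge1}g^{\ell-1}\sin\ell\varphi$ to both factors.

Taking $g=0$ and $g=\rho$, we conclude that there is a probability measure $\Pi$ on $0\le\lambda\le\chi$ such that

$$
\phi_\infty-\phi=D\int d\Pi(\lambda)\,f_\lambda,\qquad
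f_\lambda=\frac{1+\lambda}{p^2+\lambda}=\frac{|b|^2}{(u+b)(u+b^*)},\qquad
b=\zeta(1+i\sqrt\lambda).
\tag{31}
$$

Setting $p=1$ shows that $D=\rho/2+r_0/\rho$. Equation (8) then gives $\rho D/r_0\le2$.

We use the following error estimate for the trapezoidal rule (Theorem 5.1 of Ref. [18]). Let a function be analytic in the strip $|\mathrm{Im}\,z|<\varphi_0$ and tend to zero uniformly at its ends. Suppose that the integral of its modulus along every horizontal line in the strip is at most $Q$. Then the trapezoidal sum with step $h$ differs from the integral over the real axis by at most $2Q/(e^{2\pi\varphi_0/h}-1)$.

Apply this to $ue^{-u}y^kf_\lambda$ as a function of $z=\ln u$, with $\cos\varphi_0=1/4$, so that $2\pi\varphi_0>8.28$. In the sector $|\arg u|\le\varphi_0$, one of $b,b^*$ makes an angle of at most $\pi/2$ with $u$. The other makes an angle of at most $\pi/2+\varphi_0$. The two factors in the denominator of $f_\lambda$ are therefore at least $|b|$ and $|b|/4$ in modulus. Hence $|f_\lambda|\le4$, and we may take $Q=16(\zeta+4)^k$.

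Keep only the nodes $u_j=e^{jh}$ from a first node $u_-\le1$ to a last node $u_+\ge2$. On the positive axis $0<f_\lambda\le1$. Comparison of the omitted sums with integrals bounds them by $(\zeta+1)^ku_-$ and $(\zeta+1)^k(1+u_+)e^{-u_+}$, respectively. Furthermore,

$$
\zeta^2(\zeta+1)^k\le P_{k+2},\qquad \zeta^2(\zeta+4)^k\le\tfrac43P_{k+2}.
$$

The error in $\zeta^2I_k$ is thus at most $D\Delta_1P_{k+2}$, where

$$
\Delta_1=\frac{43}{e^{8.28/h}-1}+u_-+(1+u_+)e^{-u_+}.
\tag{32}
$$

By Eq. (28), this changes $W_k$ by a fraction of at most $2\Delta_1$. The same argument with $f_\lambda$ replaced by 1 gives

$$
\zeta^2h\sum_ju_je^{-u_j}(\zeta+u_j)^k\le(1+\Delta_1)P_{k+2}.
\tag{33}
$$

It remains to remove the square root $m$. For positive $m_i$ define

$$
B=\prod_i\Big(\frac{m-m_i}{m+m_i}\Big)^2,\qquad \tilde m=m\,\frac{1+B}{1-B}\ge m .
\tag{34}
$$

The change $m\to-m$ sends $B$ to $1/B$ and leaves $\tilde m$ unchanged. Therefore $\tilde m$ is rational in $m^2=1+\chi t^2$ and in the $m_i$. Let $\tilde\phi$ denote $\phi$ of Eq. (6) with $m$ replaced by $\tilde m$. Then

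$$
0\le\phi-\tilde\phi\le\frac{3(\tilde m-m)}{(m+1)^2}\le\frac{3B}{2(1-B)} .
\tag{35}
$$

We choose the $m_i$ in one of two ways, and denote the resulting bound on $\phi-\tilde\phi$ by $\Delta_2$.

For the plasma model, $\sqrt\chi=\omega_p/\xi$ is itself rational. Take $M$ equal values $m_i=1+t\sqrt\chi$. Since $1\le m_i/m\le\sqrt2$, we have $B\le\theta^{2M}$ and

$$
\Delta_2=\frac{3\,\theta^{2M}}{2(1-\theta^{2M})}.
\tag{36}
$$

For the general wall (26), take $m_i=1,4,\dots,4^J$ with $J\ge1$, each repeated $M$ times. If $m\le4^J$, the fractions in Eq. (34) belonging to the two neighbouring values of $m_i$ have a product of modulus at most $1/9$. Hence $B\le81^{-M}$. If $m>4^J$, then simply $\phi-\tilde\phi\le\phi\le3/m$. Thus

$$
\Delta_2=\max\left\{\frac{3}{2(81^M-1)},\ \frac{3}{4^J}\right\}.
\tag{37}
$$

In either case Eqs. (8), (28) and (33) show that this replacement changes $W_k$ by a fraction of at most $2(1+\Delta_1)\Delta_2$.

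Collecting the two steps, we arrive at the rational function

$$
G_k(\zeta)=2\rho\,\frac{\alpha}{\alpha(0)}
\Big[P_{k+2}-\phi_\infty\zeta^2P_k+\zeta^2h\sum_ju_je^{-u_j}(\zeta+u_j)^k(\phi_\infty-\tilde\phi_j)\Big].
\tag{38}
$$

The response functions are taken at $\xi=\zeta\omega_c$, and $\tilde\phi_j$ is taken at $t=\zeta/(\zeta+u_j)$. The function $e^{-\zeta}G_k$ approximates $\alpha W_k/\alpha(0)$ with a relative error of at most

$$
\Delta=2\Delta_1+2(1+\Delta_1)\Delta_2 .
\tag{39}
$$

It has the exact value at $\zeta=0$.

The function $G_k$ is bounded on $[0,\infty)$ and so has no poles there. It vanishes at infinity, because $\alpha$ and $\rho$ both fall as $\zeta^{-2}$. Its partial-fraction expansion is therefore

$$
G_k(\zeta)=\sum_{\text{poles of }G_k}\operatorname{Res}_z\frac{G_k(z)}{\zeta-z}.
$$

Each fraction is summed by means of

$$
L_\tau(w)=\tau\sum_{l=0}^{\infty}{}'\frac{e^{-l\tau}}{l\tau+w}
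=\Phi\Big(e^{-\tau},1,\frac w\tau\Big)-\frac{\tau}{2w},\qquad L_0(w)=\mathcal E(w),
\tag{40}
$$

where $\Phi$ is the Lerch transcendent.

This proves the second main result. *For the response functions (26), all $a>0$ and all $T\ge0$, the finite sums*

$$
\tilde\eta=\frac1{12}\sum_{\text{poles of }G_0}\operatorname{Res}_z\big[G_0(z)L_\tau(-z)\big],\qquad
\tilde\kappa=\frac1{48}\sum_{\text{poles of }G_1}\operatorname{Res}_z\big[G_1(z)L_\tau(-z)\big]
\tag{41}
$$

*satisfy $|\tilde\eta/\eta-1|\le\Delta$ and $|\tilde\kappa/\kappa-1|\le\Delta$.* Multiple poles merely produce Lerch functions of higher integer order.

For example, take $h=\ln2$, $u_-=2^{-15}$, $u_+=16$, $M=3$ and, for the general wall, $J=8$. Then $\Delta<7.2\times10^{-4}$ with either choice of the $m_i$.

To reach a precision $\delta$, it suffices to take $1/h$, $\ln(1/u_-)$, $u_+$, $M$ and $J$ of order $\ln(1/\delta)$. The number of poles is then $O[\ln^3(1/\delta)]$ for the plasma model and $O[\ln^4(1/\delta)]$ in general. The implied constants depend only on the number of oscillators in Eq. (26).

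## IV. General properties of the interaction for real atoms and walls

### A. Local exponent of the potential

The local exponent $aF/\mathcal F=4\kappa/\eta$ was computed for particular systems in Ref. [11]. To bound it in general, write

$$
W_0=2\int_\zeta^\infty dy\,y^2e^{-y}R(\zeta/y,\varepsilon).
$$

By Sec. II, this decreases with $\zeta$ at fixed $\varepsilon$ and increases with $\varepsilon$.

At fixed temperature, the frequencies $\xi_l=\zeta_l\omega_c$ do not depend on $a$, while $\zeta_l$ is proportional to $a$. Hence $a^3|\mathcal F|$ does not increase with $a$. At $T=0$ the same follows by integrating over $\xi$.

At $T=0$ we may also integrate over $\zeta$. Increasing $a$ then lowers the frequency $\zeta\omega_c$ and cannot lower $\alpha$ or $\varepsilon$. Hence $a^4|\mathcal F|$ does not decrease. We conclude that

$$
\frac{aF}{\mathcal F}\ge3\quad(T\ge0),\qquad \frac{aF}{\mathcal F}\le4\quad(T=0).
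\tag{42}
$$

The upper bound cannot be extended to $T>0$. For an ideal wall and a static polarizability, $\eta=1-\tau^4/2160+\dots$ whereas $\kappa=1+O(\tau^6)$ [7].

### B. Suppression of the finite-conductivity correction

The computations of Ref. [6] showed that the nonideality of gold matters less when the dynamic polarizability is used. This holds for every atom and wall.

Let $\bar R_l=W_k(\zeta_l,\varepsilon_l)/W_k(\zeta_l,\infty)$, where $\varepsilon_l=\varepsilon(i\xi_l)$. For $l\ge1$ this is the mean of $R$ with the weight $p^{2+k}e^{-\zeta_lp}$. At fixed $\varepsilon$, the derivative of this mean with respect to $\zeta$ is minus the covariance of $p$ and $R$. It is nonpositive because $R$ increases with $p$. The decrease of $\varepsilon_l$ with $l$ acts in the same direction, and $\bar R_0$ is the largest value by Eq. (8).

Thus $\bar R_l$ and $\alpha_l=\alpha(i\xi_l)$ are both nonincreasing. Average with weights $g_l\propto W_k(\zeta_l,\infty)$, normalized to unity after halving $g_0$. Chebyshev's identity gives

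$$
\langle\alpha\bar R\rangle-\langle\alpha\rangle\langle\bar R\rangle
=\frac12\sum_{l,l'}g_lg_{l'}(\alpha_l-\alpha_{l'})(\bar R_l-\bar R_{l'})\ge0 .
$$

At $T=0$ the sums become integrals. Let "id" denote an ideal wall and "st" the static polarizability. Then

$$
0\le1-\frac{\eta}{\eta_{\rm id}}\le1-\frac{\eta^{\rm st}}{\eta^{\rm st}_{\rm id}}
\tag{43}
$$

at every separation and temperature, and likewise for $\kappa$.

### C. Sensitivity to the model of the wall

References [6,7] point out that the choice between the Drude and plasma models does not affect the zero-frequency term. We now bound its effect on the whole sum.

Put $v=\chi^{-1/2}$ and $w=\sqrt{v^2+t^2}$. Then

$$
r_\perp=\frac{w-v}{w+v},\qquad r_\parallel=\frac{1+v^2-vw}{1+v^2+vw},
$$

and differentiation at fixed $t$ gives

$$
-\partial_v\ln r_\perp=\frac2w,\qquad
-\partial_v\ln r_\parallel=\frac2w\left[1-\frac{1-t^2}{1+v^2(2-t^2)}\right].
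$$

Because $r_\parallel\ge R$, the share of $r_\parallel$ in Eq. (5) is at least $1-t^2/2$. Therefore

$$
0\le-\partial_v\ln R\le\frac2w\left[1-\frac{(1-t^2/2)(1-t^2)}{1+v^2(2-t^2)}\right].
\tag{44}
$$

We claim that the right-hand side never exceeds 2. This is clear for $w\ge1$. For $w<1$, put $z=t^2\in[0,w^2]$. The claim is then equivalent to

$$
(1-w)\left[\frac{2}{2-z}+2(w^2-z)\right]\le1-z .
$$

At fixed $w$ the left side is convex in $z$ and the right side is linear, so it suffices to check the endpoints. At $z=0$ the inequality reduces to $w(1-2w+2w^2)\ge0$. At $z=w^2$ it reduces to $w(1-w)(2+w)\ge0$. Both hold.

Hence $0\le-\partial_v\ln R\le2$. The constant 2 is approached at $t=1$ as $v\to0$. For the same atom near any two walls, it follows that

$$
\left|\ln\frac{\mathcal F_1}{\mathcal F_2}\right|,\ \left|\ln\frac{F_1}{F_2}\right|
\le2\sup_{\xi}\left|\chi_1^{-1/2}(i\xi)-\chi_2^{-1/2}(i\xi)\right| .
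\tag{45}
$$

The Drude and plasma models have $v_D=\sqrt{\xi(\xi+\gamma)}/\omega_p$ and $v_P=\xi/\omega_p$. Since $0\le v_D-v_P\le\gamma/(2\omega_p)$,

$$
e^{-\gamma/\omega_p}\le\frac{\mathcal F_D}{\mathcal F_P}\le1,\qquad
e^{-\gamma/\omega_p}\le\frac{F_D}{F_P}\le1 .
\tag{46}
$$

For gold, with $\hbar\omega_p=9.0$ eV and $\hbar\gamma=0.035$ eV [19], the two models agree to within 0.39% for every atom and at every separation. The bound holds at any temperature when the corresponding value of $\gamma$ is used.

## V. Conclusions and discussion

Equations (23)–(25) replace the separate short- and large-separation expansions by one formula for the free energy and one for the force. They require neither $a\ge\lambda_p$ nor the plasma model, and they treat the temperature and the polarizability exactly. Their error is proved for all values of the parameters. The lowest order already improves on the 1% precision of Ref. [6], and the fifth order improves on it by a factor of about 300. For Drude-Lorentz walls, Eq. (41) also removes the sum over frequencies.

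The two representations serve different purposes. The first is short and accepts tabulated optical data, but it leaves the Matsubara series, or one frequency integral at $T=0$. Its individual terms cancel as $\varepsilon\to1$, which calls for care in floating-point evaluation. The second is a finite expression at all temperatures, but it has many terms and requires the roots of explicit polynomials. We have not optimized its constants. No numerical simulations were used, and the precisions quoted for our formulas are evaluations of the displayed bounds.

All errors are measured against the Lifshitz formula with given $\alpha$ and $\varepsilon$. They do not include spatial dispersion, higher multipoles or roughness, which become important at the shortest separations. Equation (46) compares two free-electron models and does not justify omitting interband transitions. Those transitions are included by using the full permittivity in Sec. III.
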